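\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\head}[1]{\par\medskip\centerline{\bf #1}\nobreak\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\MM}{\mathfrak M}
\newcommand{\DD}{\mathfrak D}
\newcommand{\A}{\mathcal A}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\AQ}{AQ}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Top}{Top}

\title{Top weight cohomology of the moduli spaces of stable bundles and
parabolic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

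\begin{document}
\maketitle

\begin{abstract}
When strictly semistable bundles exist, the moduli space of stable bundles of
rank $n$ on a curve is not compact, and its $i$-th cohomology has weights
between $i$ and $i+n-1$. We give a closed formula for all Hodge numbers of the
part of weight $i+n-1$, in every rank and genus. It holds for vector bundles of
degree zero, and for every parabolic type which splits uniquely into types of
rank one. The place of the Siegel formula is taken by an integral over the
compact symplectic group. We also determine the image of the cohomology of the
semistable stack in that of the sums of line bundles. In rank two we obtain all
Betti numbers of the singular parabolic moduli spaces, for arbitrary weights.
\end{abstract}

\section{Introduction}

The aim of this paper is to compute, in every rank, the top weight part of the
ordinary cohomology of moduli spaces of stable bundles on a curve, in cases
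where semistability does not imply stability.

When the two notions agree, the moduli space is smooth and projective. Its Betti
numbers are then given by the recursion of Harder--Narasimhan [H-N] and
Atiyah--Bott [A-B], which Zagier [Z] solved. For parabolic bundles the recursion
is due to Nitsure [N] and Furuta--Steer [F-S]. Holla [H] derived it from the
quasi-parabolic Siegel formula and solved it.

When they do not agree, the moduli space $M$ of semistable bundles is usually
singular and its stable locus $M^s$ is not compact. For vector bundles, the
intersection cohomology of $M$ was computed by Kirwan [Ki] and
Mozgovoy--Reineke [M-R]. Counting points gives only alternating sums of the mixed
Hodge numbers of $M^s$, since its cohomology is not pure. The ordinary cohomology
in rank two was found by Cappell, Lee and Miller [C-L-M]. We know of no published
determination of the non-pure part in any higher rank.

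Let $M^s_n$ be the moduli space of stable bundles of rank $n$ and degree zero. The
weights of $H^i(M^s_n)$ are at most $i+n-1$. Let $\Top_n\subset H^*_c(M^s_n)$ be
the Poincar\'e dual of the sum of the pieces where this bound is attained. Our
main result, Theorem \ref{main}, says in this case that the Hodge polynomials
$[\Top_n]$ satisfy
$$
\sum_{n\ge1}(-1)^{n-1}[\Top_n]\,z^n=(1-t^2)\,
\Log\sum_{n\ge0}\frac{b_n\,z^n}{(1-t^2)(1-t^4)\cdots(1-t^{2n})},
$$
where $b_n$ is the polynomial given by the explicit integral
(\ref{Phi})--(\ref{bn}). The theorem covers all parabolic types which are a sum of
rank one types of equal slope in exactly one way. For $g\ge2$ it follows that
$\Top_n\neq0$ for every $n$, and that its part of largest Hodge level is counted
by the Donaldson--Thomas invariant of the $g$-loop quiver (Corollary \ref{DT}).

The main step is to identify a module $B_n$, defined by vanishing conditions
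along the diagonals $x_i=x_j$, with the dual of a module of covariants of
quaternionic Hermitian matrices. This shows that $B_n$ is free and gives its
Hilbert series. It also shows that the symmetric part of $B_n$ is exactly the
image of the cohomology of the semistable stack in that of the sums of line
bundles (Theorem \ref{image}). This is a description of the kind given by Chang
and Skjelbred [C-S] for equivariantly formal spaces, obtained here without
formality. Related questions were studied by Baird [B] for non-orientable
surfaces and by Gritschacher [G] in genus one.

In rank two the method gives all the Betti numbers of $M$ and $M^s$, for all
parabolic weights (Proposition \ref{ranktwo}). In rank at least three we do not
determine the remaining weights, so the full Betti numbers stay open.

Several of the ideas come from elsewhere. Lawson [L] related irreducible unitary
representations to the operation of direct sum, and Proposition \ref{weights} is
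a rational, Hodge theoretic form of that relation; see [G-K-R] for the general
formalism. Describing a quadratic algebra by vanishing conditions goes back to
Stoyanovsky--Feigin [S-F]. Dotsenko, Feigin and Reineke [D-F-R] connected Koszul
duality for such algebras with Donaldson--Thomas invariants. The exactness in
Proposition \ref{koszul} is modelled on the Atiyah--Bredon sequence [Br]. We use
Howe's dual pair of two symplectic groups [Ho]. The representation in Section 5
has a free module of covariants by Schwarz [Sc], and its nullcone is one of
Kato's exotic nilpotent cones [K]; we prove the facts about it that we need.

Section 2 fixes notation. Section 3 expresses the weight filtration in terms of
direct sums, and Section 4 reduces its top piece to the modules $B_n$. These are
determined in Section 5. The closed formula is proved in Section 6, and Section 7
contains examples.

\section{Basic definitions and notations}

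\head{Parabolic bundles and their moduli}

Let $X$ be a smooth projective curve of genus $g$ over $\C$. Homology and
cohomology have complex coefficients. As in [H], we fix a finite set $S\subset X$
and a list of allowed weights at each point of $S$. A {\bf type} $\gamma=(R,d)$
consists of the multiplicities $R^P_i\ge0$ of these weights and a degree $d$.
Types add under direct sums. The case $S=\emptyset$ is that of ordinary vector
bundles. We fix a parabolic slope, and {\it all types below have this slope}.

Let $\MM_\gamma$ be the stack of semistable parabolic bundles of type $\gamma$.
The determinant is not fixed. This stack is a quotient of a smooth variety by a
general linear group. It has a projective good quotient $M_\gamma$, whose points
are the polystable bundles [M-S]. The stable locus $M^s_\gamma$ is smooth and
open in $M_\gamma$.

The ring $H^*(\MM_\gamma)$ is generated by {\bf tautological classes}. These are
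the K\"unneth components of the Chern character of the universal bundle, and the
Chern classes of the subquotients of the universal flags. Indeed, this holds for
the stack of all parabolic bundles of type $\gamma$, and the Harder--Narasimhan
stratification is perfect [A-B], [N], [F-S]. In particular $H^w(\MM_\gamma)$ is
pure of weight $w$.

Put $V=H^1(X)$ and $\Lambda=\bigwedge V=H^*({\rm Jac}\,X)$, and let
$\theta\in\Lambda^2$ be the theta class. If $\tau$ has rank one, then
$H^*(\MM_\tau)=\Lambda[x]$, where $x$ is the first Chern class of the universal
bundle at a point of $X$. A product of $n$ such stacks has cohomology
$$
N_n=\Lambda_n[x_1,\dots,x_n],\qquad
\Lambda_n=\Lambda^{\otimes n}=\textstyle\bigwedge(V\otimes\C^n).
$$
We write $\xi_i$ and $\theta_i$ for the copies of $\xi\in V$ and $\theta$ in the
$i$-th factor. On a sum of line bundles of degrees $d_i$, the K\"unneth
components of the Chern character are, up to non-zero scalars,
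\begin{equation}\label{taut}
\sum_i x_i^k,\qquad \psi_k(\xi),\qquad
\Theta_k-\sum_i\frac{d_ix_i^{k+1}}{k+1}\qquad(k\ge0),
\end{equation}
where $\psi_k(\xi)=\sum_ix_i^k\xi_i$ and $\Theta_k=\sum_ix_i^k\theta_i$.

\head{Hodge polynomials}

For a bigraded space $H$ we put
$$[H]=\sum_{p,q}(-t)^{p+q}a^{p-q}\dim H^{p,q}.$$
Homology groups are given the bidegrees of the dual cohomology groups. We write
$(q)_n=(1-q)\cdots(1-q^n)$. For a power series $F(t,a,z_1,\dots,z_r)$ equal to
$1$ at $z=0$, the plethystic logarithm is
$$\Log F=\sum_{e\ge1}\frac{\mu(e)}e\log F(t^e,a^e,z_1^e,\dots,z_r^e),$$
where $\mu$ is the M\"obius function. It recovers the series of $H$ from that of
the free graded commutative algebra $\Sym H$.

\head{Andr\'e--Quillen homology}

Let $\A=\C\oplus\A_+$ be a graded commutative algebra, with $\A_+$ further graded
by non-zero types, or by non-zero elements of $\mathbb N^r$. Put
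$$
C_p(\A)=\bigoplus_{k\ge1}\Big(\bigoplus_{\pi_0,\dots,\pi_p}
\A_+^{\otimes k}\Big)_{S_k}.
$$
The inner sum is over chains of partitions of $\{1,\dots,k\}$ in which $\pi_0$
has one block, $\pi_p$ has $k$ blocks, and each partition properly refines the
one before. The differential is the alternating sum of the maps omitting $\pi_i$
for $1\le i\le p$. When $\pi_p$ is omitted, the factors in each block of
$\pi_{p-1}$ are multiplied.

This is the normalized cotriple complex [Fr], and its homology is the
Andr\'e--Quillen homology $\AQ_p(\A)$ with trivial coefficients. We need two facts
from [Q]. First, if $\A$ is free, then $\AQ_0$ is its space of generators and
$\AQ_p=0$ for $p>0$. Second, in characteristic zero,
\begin{equation}\label{quillen}
\Tor^{\A}_*(\C,\C)\cong\Sym\Big(\bigoplus_p\AQ_p(\A)\Big),
\end{equation}
with $\AQ_p$ placed in homological degree $p+1$. The bar complex shows that the
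Euler characteristic of the left side is $1/[\A]$, where variables $z_j$ record
the grading by $\mathbb N^r$. Therefore
\begin{equation}\label{euler}
\sum_p(-1)^p[\AQ_p(\A)]=\Log\,[\A].
\end{equation}

\section{The weight filtration}

From now on $\A=\bigoplus_\gamma H_*(\MM_\gamma)$, with the product given by
direct sum. The parabolic weights are arbitrary in this section. We again write
$x\in H^2(\MM_\gamma)$ for the first Chern class of the universal bundle at a
point.

\begin{prop}\label{weights}
Let $K^*=H^*_c(M^s_\gamma)\otimes\C[x]$. Then $\Gr^W_wK^{w+p}$ is dual to the part
of $\AQ_p(\A)$ of type $\gamma$ and degree $w$, compatibly with Hodge types.
\end{prop}

\begin{pf}
Let $\DD_p$ be the stack of semistable bundles $E$ of type $\gamma$ together with
a chain of $p$ unordered decompositions of $E$ into non-zero parabolic direct
summands. The first decomposition must have at least two summands, and each must
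properly refine the one before. Thus $\DD_0=\MM_\gamma$, and $\DD_p$ is empty if
$p$ is at least the rank. The summands are semistable of the given slope. Hence
$\DD_p$ is a finite disjoint union of quotients of products $\prod\MM_{\gamma_j}$
by finite groups, and $H_*(\DD_p)=C_p(\A)_\gamma$.

Omitting decompositions makes $\DD_{\ge1}$ a semi-simplicial stack over $\DD_0$.
Let $K'$ be the relative cohomology of $(\DD_0,\DD_{\ge1})$. A decomposition is a
set of idempotent endomorphisms, so all the $\DD_p$ are quotients of varieties by
the group which presents $\MM_\gamma$. Applying [D] to finite dimensional
approximations of the Borel construction, we get a spectral sequence of mixed
Hodge structures
$$E_1^{p,w}=H^w(\DD_p)\Longrightarrow K'^{\,w+p}.$$
The term $E_1^{p,w}$ is pure of weight $w$. So
$\Gr^W_wK'^{\,w+p}=E_2^{p,w}$, which is dual to the stated part of $\AQ_p(\A)$.

The map of pairs $(\DD_0,\DD_{\ge1})\to(M_\gamma,M_\gamma-M^s_\gamma)$, followed
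by multiplication by powers of $x$, gives a morphism of mixed Hodge structures
$K\to K'$. It comes from a morphism of complexes of sheaves on $M_\gamma$. We show
that this is an isomorphism on stalks.

Over $M^s_\gamma$ the stacks $\DD_p$ with $p\ge1$ are empty, and $\DD_0$ is a
$\mathbb G_m$-gerbe. The class $x$ generates the cohomology of its fibres. So we
have an isomorphism there.

Now let $E=\bigoplus E_i^{\oplus m_i}$, with distinct stable $E_i$ and
$\sum m_i\ge2$. We must show that the complex computing $K'$ has zero stalk at
$E$. By Luna's slice theorem, the direct image of the constant sheaf under
$\MM_\gamma\to M_\gamma$ has stalk $H^*(B{\rm Aut}\,E)$ at $E$. This is because in
the linear slice the origin has a basis of star-shaped saturated neighbourhoods.
The same holds for each $\MM_{\gamma_j}$, and the maps
$\prod M_{\gamma_j}\to M_\gamma$ are finite. So we may compute the stalk by
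restricting every $\DD_p$ to $B{\rm Aut}\,E$.

This restriction is the same construction for the semisimple category generated
by the $E_i$. Its spectral sequence has $E_2$ term dual to the part of multidegree
$(m_i)$ of the Andr\'e--Quillen homology of
$$\bigotimes_i\bigoplus_{k\ge0}H_*(BGL_k)=\bigotimes_i\Sym H_*(B\mathbb G_m).$$
This algebra is free, and its generators have $\sum m_i=1$. Hence the stalk is
zero.
\end{pf}

Let $\gamma$ have rank $n$. Since $C_p(\A)_\gamma=0$ for $p\ge n$, the weights of
$H^k_c(M^s_\gamma)$ are at least $k-n+1$. We put
$$\Top_\gamma=\bigoplus_kW_{k-n+1}H^k_c(M^s_\gamma).$$
It is Poincar\'e dual to $\bigoplus_i\Gr^W_{i+n-1}H^i(M^s_\gamma)$. A class of
type $(p,q)$ in $\Top_\gamma$ has cohomological degree $p+q+n-1$. So there is no
cancellation in $[\Top_\gamma]$, and this polynomial gives each Hodge number in
each degree. By Proposition \ref{weights},
\begin{equation}\label{topAQ}
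[\Top_\gamma]=(1-t^2)\,[\AQ_{n-1}(\A)_\gamma].
\end{equation}
Only types of rank one occur in $C_{n-1}(\A)_\gamma$. Hence $\Top_\gamma=0$ unless
$\gamma$ is a sum of such types. We say that $\gamma$ {\bf splits uniquely} if it
is such a sum in exactly one way, up to order. We then write
$$\gamma=n_1\tau_1+\dots+n_r\tau_r,\qquad \bn=(n_1,\dots,n_r),$$
with distinct $\tau_j$. For vector bundles of degree zero, $r=1$. An example with
$r=n$ is given by full flags at two points, with general weights $\alpha_i$ at the
first, weights $1-\alpha_i$ at the second, and $d=-n$.

\section{Reduction to rank two}

\head{The modules $B_n$}

The Lefschetz decomposition of $\Lambda$ is
$$\Lambda=\bigoplus_{k=0}^gL_k,\qquad
L_k=\bigoplus_{j=0}^{g-k}\theta^j\,{\rm Prim}^k.$$
Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\C^n$. For $i\neq j$,
decompose $\C^n$ into the line through $\epsilon_i-\epsilon_j$ and its orthogonal
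complement. This gives $\Lambda_n=\Lambda\otimes\Lambda'$, where the first factor
is generated by the classes $\xi_i-\xi_j$. Put
\begin{equation}\label{Bn}
B^{ij}=\bigoplus_{k=0}^g(x_i-x_j)^k\,L_k\otimes\Lambda'[x_1,\dots,x_n],
\qquad B_n=\bigcap_{i<j}B^{ij}\subset N_n,
\end{equation}
with $B_1=N_1$. The module $B^{ij}$ is the subalgebra generated by $\Lambda'[x]$,
the theta class of the first factor, and the classes $(x_i-x_j)(\xi_i-\xi_j)$.
This follows from $\Lambda^k=\bigoplus_j\theta^j{\rm Prim}^{k-2j}$. So $B_n$ is an
$S_n$-stable subalgebra of $N_n$.

For $n=2$ we write $u=x_1-x_2$ and $\xi_\pm=\xi_1\pm\xi_2$. Let $\Lambda_\pm$ and
$\theta_\pm$ be the corresponding copies of $\Lambda$ and $\theta$. Then
$2(\theta_1+\theta_2)=\theta_++\theta_-$, and $\theta_1-\theta_2$ is a sum of
products $\xi_+\xi'_-$. It follows that $\psi_k(\xi)$ and $\Theta_k$ lie in
$B_2$. By the same calculation for each pair $i,j$, they lie in $B_n$ for all $n$.

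\begin{lem}\label{two}
Let $\tau,\tau'$ have rank one. The image of $H^*(\MM_{\tau+\tau'})$ in
$H^*(\MM_\tau\times\MM_{\tau'})=N_2$ is $B_2$ if $\tau\neq\tau'$, and is
$B_2^{S_2}$ if $\tau=\tau'$.
\end{lem}

\begin{pf}
By (\ref{taut}) the image lies in $B_2$, and it is symmetric if $\tau=\tau'$. In
that case $d_1=d_2$, and the first few classes (\ref{taut}) give
$x_1+x_2$, $u^2$, $\xi_+$, $u\xi_-$ and $\theta_-$. These generate $B_2^{S_2}$,
since the transposition fixes $u^kL_k$ and changes the sign of $u$.

If $\tau\neq\tau'$, the two types have different weights at some point, because
their slopes agree. The flag at that point gives $x_1$ and $x_2$ separately. Then
(\ref{taut}) gives $\xi_+$, $u\xi_-$ and $\theta_-$, and these classes generate
$B_2$.
\end{pf}

\head{The quadratic algebra}

Suppose that $\gamma$ splits uniquely. Let $\A'$ be the graded commutative algebra
generated by the spaces $H_*(\MM_{\tau_j})$, with the following relations: for
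each pair $j\le k$, the kernel of the product of $H_*(\MM_{\tau_j})$ and
$H_*(\MM_{\tau_k})$ in $\A$. It is graded by $\mathbb N^r$ and maps to $\A$.

For $\bm\in\mathbb N^r$ put $m=\sum m_j$ and $S_\bm=\prod S_{m_j}$. In multidegree
$\bm$, the dual of the free algebra on our generators is $N_m^{S_\bm}$. By Lemma
\ref{two}, an element of it annihilates the ideal of relations if and only if it
lies in every $B^{ij}$. Hence
\begin{equation}\label{dual}
(\A'_\bm)^*=B_m^{S_\bm}.
\end{equation}
We use (\ref{dual}) to define $\A'$ for any $r$.

\begin{lem}\label{quadratic}
If $\gamma$ has rank $n$ and splits uniquely, then
$\AQ_{n-1}(\A')_\bn\cong\AQ_{n-1}(\A)_\gamma$.
\end{lem}

\begin{pf}
Both groups are kernels of $C_{n-1}\to C_{n-2}$. The term $C_{n-1}$ involves only
factors of rank one. By uniqueness of the splitting,
$C_{n-1}(\A')_\bn=C_{n-1}(\A)_\gamma$. The term $C_{n-2}$ involves factors of rank
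one and at most one factor of rank two. The multidegree of that factor is
determined by the others, and in each such multidegree $\A'\to\A$ is injective. So
$C_{n-2}(\A')_\bn\to C_{n-2}(\A)_\gamma$ is injective, and the kernels agree.
\end{pf}

\section{Covariants of the symplectic group}

\head{The spinor module}

Let $U$ be a symplectic plane with basis $e,f$ and $\omega(e,f)=1$. Then
$U_n=U\otimes\C^n$ is symplectic and $V\otimes U_n$ is orthogonal. The spinor
module of $V\otimes U_n$ is $\Lambda_n$, with $V\otimes e\otimes\C^n$ acting by
exterior multiplication. So $Sp(U_n)$ acts on $\Lambda_n$, commuting with $Sp(V)$.
We use the following standard properties of this action [Ho].

\begin{enumerate}
\item[(a)] It is compatible with orthogonal decompositions of $\C^n$. For $n=1$
it is the Lefschetz action. The nilpotent map $f\mapsto e$ acts by a non-zero
multiple of $\theta$, and $L_k$ is the isotypic component of type $\Sym^{g-k}U$.
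\item[(b)] An element $\sigma$ of $GL_n\subset Sp(U_n)$ acts by
$(\det\sigma)^{-g}$ times its natural action.
\item[(c)] There is an invariant perfect pairing on $\Lambda_n$. It is obtained by
reversing the order of the factors in the first argument, multiplying, and taking
the part of top degree. Multiplication by a homogeneous class is self-adjoint up
to sign.
\end{enumerate}

Let $SL_2^{ij}$ be the symplectic group of $U\otimes(\epsilon_i-\epsilon_j)$. Let
$F\subset N_n$ consist of the elements whose $SL_2^{ij}$-isotypic component of
type $\Sym^mU$ is divisible by $(x_i-x_j)^m$, for all $i<j$ and all $m$. Both $F$
and $B_n$ are finite intersections of free $\C[x]$-modules of full rank, so they
are reflexive. Comparing them at primes of height one, using (a) and (c), we get
\begin{equation}\label{BF}
B_n=\Delta^gF^\vee,\qquad \Delta=\prod_{i<j}(x_i-x_j),
\end{equation}
where $F^\vee\subset\Lambda_n\otimes\C(x)$ is the dual lattice.

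\head{Self-adjoint operators}

Let $Z\cong\bigwedge^2U_n$ be the space of self-adjoint operators on $U_n$. It is
the complexification of the space of quaternionic Hermitian $n\times n$ matrices.
For $A\in Z$, let $p_A(z)$ be the Pfaffian characteristic polynomial. It is monic
of degree $n$, its square is $\det(z-A)$, and $p_A(A)=0$. For $v,w\in U_n$ we may
therefore write
$$\omega\big(v,(z-A)^{-1}w\big)=\frac{r_{A,v,w}(z)}{p_A(z)},$$
where $r_{A,v,w}=\omega(v,w)z^{n-1}+\cdots$ is a polynomial. Note that
$\omega(v,A^kv)=0$ for all $k$.

Let $\mathbf 1=\sum\epsilon_i$, $e_*=e\otimes\mathbf 1$ and
$f_*=f\otimes\mathbf 1$. Let $G\cong Sp_{2n-2}(\C)$ be the stabilizer of $e_*$ and
$f_*$. Define
$$\chi:Z\to\C^{2n-1},\qquad \chi(A)=(p_A,\,r_{A,e_*,f_*}),$$
where the leading coefficients, which are constant, are left out. The components
of $\chi$ are homogeneous of degrees $1,\dots,n$ and $1,\dots,n-1$.

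\begin{lem}\label{cofree}
The components of $\chi$ generate $\C[Z]^G$ and form a regular sequence. The fibre
$\chi^{-1}(0)$ is irreducible.
\end{lem}

\begin{pf}
The quotient $Sp(U_n)/G$ is the closed quadric $\omega(v,w)=n$ in $U_n^2$. By the
first fundamental theorem [P], the invariants of $Sp(U_n)$ on $Z\times U_n^2$ are
generated by the functions ${\rm tr}\,A^k$ and $\omega(v,A^kw)$. This proves the
first assertion, and shows that $\chi^{-1}(0)$ is the nullcone.

Put $m=n-1$. The non-zero weights of $G$ on $Z$ are $y_i^{\pm1}y_j^{\pm1}$
$(i<j\le m)$, once each, and $y_i^{\pm1}$, twice each. The sum $Z^+$ of the
positive weight spaces is stable under a Borel subgroup and has dimension $m^2+m$.
By the Hilbert--Mumford criterion the nullcone is $G\cdot Z^+$. It is thus
irreducible, of dimension at most
$$m^2+(m^2+m)=\dim Z-(2n-1).$$
Hence the sequence is regular.
\end{pf}

It follows that $\C[Z]$ is a graded free module over $\C[\chi]$. So the module
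$\Mor_G(Z,\Lambda_n)$ of equivariant polynomial maps is free of finite rank over
$\C[\chi]$. Put $P(z)=\prod(z-x_i)$, and define the scheme
$$Y=\{(A,x)\in Z\times\C^n:\ \chi(A)=(P,P')\}.$$
Since $G$ is reductive,
\begin{equation}\label{basechange}
\Mor_G(Y,\Lambda_n)=\Mor_G(Z,\Lambda_n)\otimes_{\C[\chi]}\C[x].
\end{equation}
The projection $Y\to\C^n$ has a section $\delta$, given by the operator
$1\otimes{\rm diag}(x_1,\dots,x_n)$.

\begin{prop}\label{cov}
Restriction along $\delta$ is an isomorphism $\Mor_G(Y,\Lambda_n)\cong F$.
\end{prop}

\begin{pf}
The case $n=1$ is clear. Let $n=2$. In the orthonormal basis
$(\epsilon_1\pm\epsilon_2)/\sqrt2$, an element $A\in Z$ has scalar diagonal blocks
$c,c'$ and a lower left block $b\in{\rm End}\,U$. The group $G=SL(U)$ multiplies
$b$ on the left. We have
$$p_A=(z-c)(z-c')-\det b,\qquad r_{A,e_*,f_*}=2(z-c').$$
So $Y$ is given by $c=c'=(x_1+x_2)/2$ and $\det b=u^2/4$, and $\delta$ is given by
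$b=u/2$. The equivariant maps ${\rm End}\,U\to\Sym^mU$ are freely generated over
$\C[\det]$ by the maps $b\mapsto(\Sym^mb)v$, with $v$ in a basis of $\Sym^mU$.
These restrict to $(u/2)^mv$, which proves the case $n=2$.

Now let $n$ be arbitrary. Let $\Omega_{ij}\subset\C^n$ be the open set where no two
coordinates agree, except possibly $x_i$ and $x_j$. These sets cover $\C^n$ outside
codimension two, and both modules are reflexive. So it is enough to work over
$\Omega_{12}$.

Take a point $(A,x)$ of $Y$ over $\Omega_{12}$, with values in any $\C$-algebra.
As $P(A)=0$, the coprime factors $(z-x_1)(z-x_2)$, $z-x_3,\dots,z-x_n$ split $U_n$
into orthogonal summands. For $i\ge3$, let $e_i,f_i$ be the components of
$e_*,f_*$ in the summand belonging to $z-x_i$. Taking residues in
$$\omega\big(e_*,(z-A)^{-1}f_*\big)=\sum_i\frac1{z-x_i}$$
gives $\omega(e_i,f_i)=1$. The pairs $(e_i,f_i)$ are orthogonal to each other and
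to the pair $(e_*-\sum e_i,\ f_*-\sum f_i)$. By Witt's theorem, the systems of
pairs with these properties form the homogeneous space $G/SL_2^{12}$.

We thus have an equivariant map $Y|_{\Omega_{12}}\to G/SL_2^{12}$. Its fibre over
the system $(e\otimes\epsilon_i,f\otimes\epsilon_i)$ consists of the $(A,x)$ for
which $A$ is $x_i$ on $U\otimes\epsilon_i$ for $i\ge3$, and its restriction to
$U\otimes\C^2$ satisfies the equations of $Y$ for $n=2$. This fibre contains the
image of $\delta$. Equivariant maps on $Y|_{\Omega_{12}}$ are the same as
$SL_2^{12}$-equivariant maps on the fibre. The result now follows from the case
$n=2$.
\end{pf}

\head{The Hilbert series}

Let $Sp(n-1)$ be the compact form of $G$. Let $dy$ be its Haar measure of mass one,
and let $y_1^{\pm1},\dots,y_{n-1}^{\pm1}$ be the eigenvalues of an element. Define
\begin{equation}\label{Phi}
\Phi_n(q,s)=\frac{(q)_n(q)_{n-1}}{(1-q)^n}\int_{Sp(n-1)}
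\frac{\prod_i(y_i+y_i^{-1}-a-a^{-1})^g\ dy}
{\prod_{i<j}(1-qy_i^{\pm1}y_j^{\pm1})\prod_i(1-qs^{\pm1}y_i^{\pm1})}.
\end{equation}
Each factor in the denominator stands for the product over the four choices of
signs, and the integrand is expanded in powers of $q$. The next proof shows that
$\Phi_n$ is a polynomial in $q$. Put $b_0=1$ and
\begin{equation}\label{bn}
b_n=t^{gn^2}\,(t+t^{-1}-a-a^{-1})^g\ \Phi_n(t^{-2},t)\qquad(n\ge1).
\end{equation}

\begin{thm}\label{free}
The $\C[x]$-module $B_n$ is free. It has a basis of $S_n$-invariant elements whose
span has Hodge polynomial $b_n$. In particular, if $\sum m_j=n$, then
$[B_n^{S_\bm}]=b_n/\prod_j(t^2)_{m_j}$.
\end{thm}

\begin{pf}
Let $c_s={\rm diag}(s,s^{-1})\otimes1\in Sp(U_n)$. It normalizes $G$ and fixes
$\chi$ and $\delta$. By (b) it acts on the part of $\Lambda_n$ of degree $j$ by
$s^{j-gn}$. Let $\rho_a\in Sp(V)$ act by $-a$ on $V^{1,0}$ and by $-a^{-1}$ on
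$V^{0,1}$. Choose a basis $\varphi_\nu$ of $\Mor_G(Z,\Lambda_n)$ over $\C[\chi]$,
consisting of eigenvectors of $\rho_a$ of polynomial degree $e_\nu$ and
$c_s$-weight $w_\nu$.

The element $c_s$ is the product of an element of $G$ and the element acting by
${\rm diag}(s,s^{-1})$ on $U\otimes\mathbf 1$ alone. On equivariant maps it acts as
the second factor does. Together with a point $y$ of the maximal torus of $G$ and
with $\rho_a$, this second factor has trace
$$(s+s^{-1}-a-a^{-1})^g\prod_i(y_i+y_i^{-1}-a-a^{-1})^g$$
on $\Lambda_n$. Its eigenvalues on $Z$ are $y_i^{\pm1}y_j^{\pm1}$,
$s^{\pm1}y_i^{\pm1}$, and $1$ repeated $n$ times. Apply the Molien--Weyl formula
and divide by the Hilbert series $1/((q)_n(q)_{n-1})$ of $\C[\chi]$. The span of the
$\varphi_\nu$ then has character
\begin{equation}\label{char}
(s+s^{-1}-a-a^{-1})^g\,\Phi_n(q,s).
\end{equation}

By (\ref{basechange}) and Proposition \ref{cov}, the $\delta^*\varphi_\nu$ form a
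basis of $F$. By (\ref{BF}), $\Delta^g$ times the dual basis is a basis
$\beta_\nu$ of $B_n$. The permutation matrices lie in $G$. So by (b) each
$\delta^*\varphi_\nu$, and each element of the dual basis, transforms under the
natural action of $S_n$ by the $g$-th power of the sign. So does $\Delta^g$. Hence
$\beta_\nu$ is invariant.

The element $\delta^*\varphi_\nu$ has exterior degree $gn+w_\nu$. So $\beta_\nu$
has exterior degree $gn-w_\nu$, and degree $gn(n-1)/2-e_\nu$ in $x$. Its
cohomological degree is $gn^2-w_\nu-2e_\nu$, and its $\rho_a$-eigenvalue is inverse
to that of $\varphi_\nu$. Since (\ref{char}) is unchanged on inverting $s$ or $a$,
we obtain (\ref{bn}).
\end{pf}

\head{Restriction to sums of line bundles}

The next theorem is not needed for the closed formula. It gives the geometric
meaning of $b_n$.

\begin{thm}\label{image}
Let $\MM_n$ be the stack of semistable vector bundles of rank $n$ and degree zero.
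The image of $H^*(\MM_n)\to H^*(\MM_1^n)$ is $B_n^{S_n}$. It is a free module over
$H^*(BGL_n)$, with Hodge series $b_n/(t^2)_n$.
\end{thm}

\begin{pf}
By (\ref{taut}) and averaging over $S_n$, it is enough to show that the classes
$\psi_k(\xi)$ and $\Theta_k$ generate the $\C[x]$-algebra $B_n$. By (c) and
(\ref{BF}) these classes also act on $F$. By the graded Nakayama lemma and
duality, we must show that their common kernel on $F/(x)F$ has dimension at most
one.

Let $\widetilde Y=Sp(U_n)\times^GY$. It is the scheme of $(A,v,w,x)$ with $p_A=P$
and $r_{A,v,w}=P'$. Then $F$ is the module of $Sp(U_n)$-equivariant maps
$\widetilde Y\to\Lambda_n$. In these terms $\psi_k(\xi)$ is Clifford
multiplication by $\xi\otimes A^kv$. Up to a non-zero scalar, $\Theta_k$ is
differentiation along the flow
$$w\longmapsto w+\lambda A^kv,$$
which preserves $\widetilde Y$. Both assertions can be checked on the image of
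$\delta$. There the first is clear. For the second, the flow agrees there with the
action of the element of $SL(U)^n$ which sends $f$ to $f+\lambda x_i^ke$ in the
$i$-th factor, and we apply (a).

Let $\widetilde Y_0$ be the fibre over $x=0$, so that $F/(x)F$ consists of the
equivariant maps on $\widetilde Y_0$. By Lemma \ref{cofree} it is an irreducible
complete intersection. Given a monic $p$ of degree $n$ and a polynomial $r$ of
smaller degree, put $R=\C[z]/(p)$. Give $R^2$ the symplectic form
$$\omega(\alpha,\beta)=\sum{\rm Res}\ (\alpha_1\beta_2-\alpha_2\beta_1)\,dz/p.$$
The triple $A=z$, $v=(1,0)$, $w=(0,r)$ has invariants $(p,r)$. Symplectic bundles
are locally trivial, so this gives a local section of the map
$(A,v,w)\mapsto(p_A,r_{A,v,w})$. Let $y_0$ be its value at $(z^n,nz^{n-1})$. Then
$\widetilde Y_0$ is smooth at $y_0$, and hence is reduced.

Take a point of $\widetilde Y_0$ with $A^{n-1}v\neq0$, and put $R=\C[z]/(z^n)$. The
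form $\omega$ is the residue of a perfect alternating $R$-valued form on the
$R$-module $U_n$. As $Rv$ is free, $v$ is the first vector of a symplectic
$R$-basis. In this basis $w=(\alpha,nz^{n-1})$, and the flows remove $\alpha$. So
the orbit of $y_0$ under $Sp(U_n)$ and the flows is dense in $\widetilde Y_0$.

An element of the common kernel is therefore determined by its value at $y_0$. This
value is annihilated by the maximal isotropic subspace $V\otimes Rv$. Such spinors
form a line.
\end{pf}

\section{The closed formula}

\begin{prop}\label{koszul}
The algebra $\A'$ is Koszul. That is, $\Tor^{\A'}_k(\C,\C)_\bn=0$ unless
$k=\sum n_j$.
\end{prop}

\begin{pf}
For a finite set $I$, let $B_I\subset N_I$ be the modules of (\ref{Bn}) with
variables indexed by $I$. Put $n=|I|$ and
$$K_I^k=\bigoplus_{(I_1,\dots,I_k)}B_{I_1}\otimes\dots\otimes B_{I_k}
\qquad(1\le k\le n),$$
where the sum is over ordered partitions of $I$ into non-empty sets. Each summand
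is a submodule of $N_I$. The alternating sum of the inclusions obtained by
splitting a block makes $K_I$ a complex of $\C[x]$-modules. By (\ref{dual}), its
$S_\bn$-invariant part is dual to the bar complex of $\A'$ in multidegree $\bn$. We
prove by induction on $n$ that $H^k(K_I)=0$ for $k<n$.

Let $\mathfrak p$ be a prime of $\C[x]$ which does not contain all the $x_i-x_j$.
We can write $I=I'\sqcup I''$, with both parts non-empty, so that
$x_i-x_j\notin\mathfrak p$ for $i\in I'$ and $j\in I''$. For these pairs $B^{ij}$
and $N_I$ agree at $\mathfrak p$. So in the localized complex we may replace each
$B_J$ by $B_{J\cap I'}\otimes B_{J\cap I''}$. The complex obtained in this way is
dual to the multilinear part of the bar complex of a tensor product of two
algebras. The dual of the shuffle map is a $\C[x]$-linear quasi-isomorphism from it
to $K_{I'}\otimes_\C K_{I''}$. By induction its cohomology lies in degree $n$.

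Thus the modules $H^k(K_I)$ with $k<n$ are supported on the line
$x_1=\dots=x_n$, which has codimension $n-1$. Suppose that they are not all zero,
and localize at a minimal prime of the union of their supports. By Theorem
\ref{free} we get a complex of free modules of length $n-1$, over a local ring of
depth at least $n-1$. Its cohomology before the last term has finite length and is
not zero. This contradicts the acyclicity lemma of Peskine and Szpiro [P-S].
\end{pf}

\begin{thm}\label{main}
Let $\gamma=n_1\tau_1+\dots+n_r\tau_r$ be a type of rank $n$ which splits uniquely,
and let $b_m$ be given by {\rm(\ref{Phi})} and {\rm(\ref{bn})}. Then
$(-1)^{n-1}[\Top_\gamma]$ is the coefficient of $z_1^{n_1}\cdots z_r^{n_r}$ in
$$
(1-t^2)\ \Log\sum_{m_1,\dots,m_r\ge0}
\frac{b_{m_1+\dots+m_r}}{(t^2)_{m_1}\cdots(t^2)_{m_r}}\
z_1^{m_1}\cdots z_r^{m_r}.
$$
In particular, $r=1$ gives the top weight cohomology of the moduli space of stable
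vector bundles of rank $n$ and degree zero.
\end{thm}

\begin{pf}
By Proposition \ref{koszul} and (\ref{quillen}), $\AQ_p(\A')_\bn=0$ for
$p\neq n-1$. So by (\ref{euler}), $(-1)^{n-1}[\AQ_{n-1}(\A')_\bn]$ is the
coefficient of $z^\bn$ in $\Log[\A']$. The series $[\A']$ is given by (\ref{dual})
and Theorem \ref{free}. Now apply Lemma \ref{quadratic} and (\ref{topAQ}).
\end{pf}

\begin{cor}\label{DT}
Let $g\ge2$, and let $M^s_n$ be the moduli space of stable vector bundles of rank
$n$ and degree zero. The Hodge types $(p,q)$ in $\Top_n$ satisfy $p-q\le gn$, and
those with $p-q=gn$ span a space of dimension
$$
\frac1{n^2}\sum_{e\mid n}\mu(n/e)\,(-1)^{(g-1)(n-e)}\binom{ge-1}{e-1}>0.
$$
Hence for every $n$ the weight $i+n-1$ occurs in $H^i(M^s_n)$ for some $i$.
\end{cor}

\begin{pf}
By Lemma \ref{cofree}, the expression (\ref{Phi}) equals $1$ if the numerator of
the integrand is replaced by $1$. So the term of $b_n$ of highest degree in $a$ is
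$(-t)^{gn^2}a^{gn}$. This gives the bound on $p-q$. It also shows that the part
with $p-q=gn$ is computed by the plethystic logarithm of
$$
\sum_n\frac{(-t)^{gn^2}z^n}{(t^2)_n}
=\sum_n\frac{(-t)^{(g-1)n^2}(z/t)^n}{(t^{-2})_n}.
$$
The right side is the motivic series of the $g$-loop quiver. By definition, the
coefficients of $(1-t^2)\Log$ of this series are, up to sign and a power of $t$,
the quantized Donaldson--Thomas invariants [D-F-R]. Their values at $t=1$ are the
positive integers displayed, by Reineke [R]. All the classes concerned have
$p+q\equiv gn\pmod 2$, so nothing cancels at $t=1$.
\end{pf}

\section{Sample calculations}

\head{Rank 2, arbitrary weights}

In rank two only two weights occur in each degree, and Proposition \ref{weights}
gives the whole cohomology. No uniqueness of splitting is needed. Let $\gamma$ have
rank two, and let $T\subset S$ be the set of points with a non-trivial flag. We
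assume $T\neq\emptyset$; for vector bundles see [C-L-M].

An ordered splitting $\gamma=\tau+\tau'$ is determined by a vector
$\varepsilon\in\{\pm1\}^T$, where $\varepsilon_P=1$ if $\tau$ has the larger weight
at $P$. Exchanging $\tau$ and $\tau'$ changes the sign of $\varepsilon$. So the
unordered splittings form a finite set $\Sigma\subset\mathbb P(\C^T)$. Let
$N=|\Sigma|$, and let $h(l)$ be the Hilbert function of $\Sigma$. The case $N=0$ is
the one treated in [H], so we assume $N\ge1$. Put
$$
\ell_k=\Big(\binom{2g}k-\binom{2g}{k-2}\Big)\,t^k\,\frac{1-t^{2(g-k+1)}}{1-t^2},
$$
$$
c(t)=(1+t)^{2g}\sum_{k=0}^g\ell_k\Big(N\,\frac{1-t^{2k}}{1-t^2}
+t^{2k}\sum_{l\ge0}\big(N-h(l)\big)t^{2l}\Big).
$$
We write $P$ and $P_c$ for ordinary and compactly supported Poincar\'e series. The
series $P(\MM_\gamma)$ satisfies the Harder--Narasimhan recursion, which is solved
for all weights in [H, Theorem 5.2].

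\begin{prop}\label{ranktwo}
We have
\begin{align*}
P_c(M^s_\gamma)&=(1-t^2)P(\MM_\gamma)-\frac{N(1+t)^{4g}}{1-t^2}+(1+t)\,c(t),\\
P(M_\gamma)&=P_c(M^s_\gamma)-Nt(1+t)^{4g}+(1+t)^{2g+1}\ell_0.
\end{align*}
\end{prop}

\begin{pf}
By Proposition \ref{weights}, $H^*_c(M^s_\gamma)[x]$ is an extension of the kernel
of
$$H^*(\MM_\gamma)\longrightarrow H^*(\DD_1)=N_2^{\oplus N}$$
by its cokernel, the latter shifted up by one degree. The flags give the classes
$x_1+x_2$ and $\varepsilon_Pu$ in the image. Equality of slopes makes $d_1-d_2$ a
linear form in $\varepsilon$. As in Lemma \ref{two}, the image is therefore
$$
\Lambda_+[x_1+x_2]\otimes\Big(\bigoplus_ku^kL_k\Big)\otimes
\C[\varepsilon_Pu:P\in T].
$$
The last factor has dimension $h(l)$ in degree $2l$. So the cokernel has series
$c(t)/(1-t^2)$, and the first formula follows.

The complement $M_\gamma-M^s_\gamma$ is homeomorphic to $N$ copies of
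$({\rm Jac}\,X)^2$. Its cohomology is the part of $H^*(\DD_1)$ of degree zero in
$x_1,x_2$. By naturality, the connecting map to $H^{*+1}_c(M^s_\gamma)$ is the
projection to the cokernel above. Its kernel is $\Lambda_+\otimes L_0$, so its
image has series $N(1+t)^{4g}-(1+t)^{2g}\ell_0$. The long exact sequence of the
pair gives the second formula.
\end{pf}

For example, take $g=0$, $d=0$, and four points with the same pair of small
weights. Then $N=3$, $h(0)=1$ and $h(l)=3$ for $l\ge1$. Also
$(1-t^2)^2P(\MM_\gamma)=1+3t^2-t^4$. We find $P_c(M^s_\gamma)=2t+t^2$ and
$P(M_\gamma)=1+t^2$. This agrees with the fact that $M_\gamma$ is a projective line
with three strictly semistable points.

\head{Vector bundles of rank 2 and 3}

Let $g=2$ and $a=1$. Evaluating (\ref{Phi}) gives $b_1=(1-t)^4$ and
\begin{align*}
b_2/b_1={}&1+t^2-4t^3+t^4-4t^5+5t^6,\\
b_3/b_1={}&1+t^2-4t^3+2t^4-8t^5+8t^6-12t^7+24t^8-20t^9\\
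&+32t^{10}-32t^{11}+31t^{12}-36t^{13}+15t^{14}-16t^{15}+14t^{16}.
\end{align*}
The table lists $\sum_k\dim W_{k-n+1}H^k_c(M^s_n)\,t^k$, divided by the Poincar\'e
polynomial $(1+t)^{2g}$ of the Jacobian.

\begin{center}
\begin{tabular}{|c|c||l|}\hline
$n$&$g$&\\ \hline\hline
2&2&$5t^3$\\ \hline
2&3&$14t^3+14t^5+14t^6$\\ \hline
3&2&$16t^5+10t^6+16t^7+14t^8$\\ \hline
\end{tabular}
\end{center}

The first line can be checked directly. With fixed determinant, the stable locus is
the complement in $\mathbb P^3$ of the Kummer quartic. That surface has second
Betti number $6$, so the complement has a five dimensional $H^3_c$, of weight two.

\section*{References}
{\parindent0pt\parskip5pt

[A-B] Atiyah, M. F. and Bott, R. : The Yang--Mills equations over Riemann surfaces,
{\sl Philos. Trans. Roy. Soc. London} A {\bf 308} (1983), 523--615.

[B] Baird, T. : GKM sheaves and nonorientable surface group representations,
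arXiv:1008.1517.

[Br] Bredon, G. E. : The free part of a torus action and related numerical
equalities, {\sl Duke Math. J.} {\bf 41} (1974), 843--854.

[C-L-M] Cappell, S., Lee, R. and Miller, E. : The action of the Torelli group on the
homology of representation spaces is nontrivial, {\sl Topology} {\bf 39} (2000),
851--871.

[C-S] Chang, T. and Skjelbred, T. : The topological Schur lemma and related results,
{\sl Ann. of Math.} {\bf 100} (1974), 307--321.

[D] Deligne, P. : Th\'eorie de Hodge III, {\sl Publ. Math. IH\'ES} {\bf 44} (1974),
5--77.

[D-F-R] Dotsenko, V., Feigin, E. and Reineke, M. : Koszul algebras and
Donaldson--Thomas invariants, arXiv:2111.07588.

[Fr] Fresse, B. : Koszul duality of operads and homology of partition posets,
{\sl Contemp. Math.} {\bf 346} (2004), 115--215.

[F-S] Furuta, M. and Steer, B. : Seifert fibred homology 3-spheres and the
Yang--Mills equations on Riemann surfaces with marked points, {\sl Adv. Math.}
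{\bf 96} (1992), 38--102.

[G-K-R] Galatius, S., Kupers, A. and Randal-Williams, O. : Cellular $E_k$-algebras,
arXiv:1805.07184.

[G] Gritschacher, S. : The equivariant cohomology ring of the representation variety
${\rm Hom}(\mathbb Z^2,GL_n(\C))$, arXiv:2601.00683.

[H-N] Harder, G. and Narasimhan, M. S. : On the cohomology groups of moduli spaces of
vector bundles on curves, {\sl Math. Ann.} {\bf 212} (1975), 215--248.

[H] Holla, Y. I. : Poincar\'e polynomial of the moduli spaces of parabolic bundles,
{\sl Proc. Indian Acad. Sci. (Math. Sci.)} {\bf 110} (2000), 233--261. (Numbering as
in the 1999 arXiv version.)

[Ho] Howe, R. : Perspectives on invariant theory, {\sl Israel Math. Conf. Proc.}
{\bf 8} (1995), 1--182.

[K] Kato, S. : An exotic Deligne--Langlands correspondence for symplectic groups,
{\sl Duke Math. J.} {\bf 148} (2009), 305--371.

[Ki] Kirwan, F. : On the homology of compactifications of moduli spaces of vector
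bundles over a Riemann surface, {\sl Proc. London Math. Soc.} {\bf 53} (1986),
237--266.

[L] Lawson, T. : The product formula in unitary deformation $K$-theory,
arXiv:math/0503468; The Bott cofiber sequence in deformation $K$-theory and
simultaneous similarity in $U(n)$, arXiv:0809.0466.

[M-S] Mehta, V. B. and Seshadri, C. S. : Moduli of vector bundles on curves with
parabolic structures, {\sl Math. Ann.} {\bf 248} (1980), 205--239.

[M-R] Mozgovoy, S. and Reineke, M. : Intersection cohomology of moduli spaces of
vector bundles over curves, arXiv:1512.04076.

[N] Nitsure, N. : Cohomology of the moduli of parabolic vector bundles,
{\sl Proc. Indian Acad. Sci. (Math. Sci.)} {\bf 95} (1986), 61--77.

[P-S] Peskine, C. and Szpiro, L. : Dimension projective finie et cohomologie locale,
{\sl Publ. Math. IH\'ES} {\bf 42} (1973), 47--119.

[P] Procesi, C. : The invariant theory of $n\times n$ matrices, {\sl Adv. Math.}
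{\bf 19} (1976), 306--381.

[Q] Quillen, D. : On the (co-)homology of commutative rings, {\sl Proc. Sympos. Pure
Math.} {\bf 17} (1970), 65--87.

[R] Reineke, M. : Degenerate cohomological Hall algebra and quantized
Donaldson--Thomas invariants for $m$-loop quivers, arXiv:1102.3978.

[Sc] Schwarz, G. W. : Representations of simple Lie groups with a free module of
covariants, {\sl Invent. Math.} {\bf 50} (1978), 1--12.

[S-F] Stoyanovsky, A. V. and Feigin, B. L. : Functional models for representations of
current algebras and semi-infinite Schubert cells, {\sl Funct. Anal. Appl.} {\bf 28}
(1994), 55--72.

[Z] Zagier, D. : Elementary aspects of the Verlinde formula and of the
Harder--Narasimhan--Atiyah--Bott formula, {\sl Israel Math. Conf. Proc.} {\bf 9}
(1996), 445--462.
\par}

\end{document}
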